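\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\bd}{bd}

\title{Sylvester's problem for symmetric convex disks on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
By theorems of Blaschke and Groemer, ellipses minimize the expected area of a random polygon in a Euclidean convex disk of given area. We prove the spherical counterpart for convex disks with a center or an axis of symmetry: for every area and every $N\geq 3$, spherical caps are the only minimizers of the expected area of the convex hull of $N$ uniform random points. In particular, caps maximize the probability in Sylvester's four-point problem in this family. The proof uses the Steiner symmetrization along distance curves studied by Leichtweiss and by Basit, Hoehner, L\'angi and Ledford. We also obtain a spherical variant of Busemann's random triangle inequality. The case of disks without any symmetry remains open.
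\end{abstract}

\maketitle

\section{Introduction}

Sylvester's four-point problem asks for the probability that four independent uniform random points of a convex disk $K$ are in convex position, and for the disks on which this probability is extremal. In 1917 Blaschke \cite{Blaschke} showed that in $\R^2$ the maximum is attained exactly by ellipses. Equivalently, ellipses minimize the expected area of a random triangle among convex disks of given area. In 1974 Groemer \cite{Groemer} extended this to any number of points and to every dimension. Both proofs use Steiner symmetrization. The reason that it works is that the area of a convex hull is a convex function of time when its points move along parallel lines with constant speeds \cite{RS}.

Random polygons on the sphere have been studied from several directions. For points in a hemisphere, expected values and the probability in Sylvester's problem were computed by B\'ar\'any, Hug, Reitzner and Schneider \cite{BHRS}, Maehara and Martini \cite{MM}, and Kabluchko \cite{Kabluchko}. In 2018 Besau, Ludwig and Werner \cite{BLW} found the asymptotic behavior of the expected area in a convex disk as the number of points tends to infinity; it is governed by the floating area of the disk. In 2021 Hack and Pivovarov \cite{HP} used two-point symmetrization to prove that caps minimize the expected spherical mean width of a random polytope, which in $\Sph^2$ is a multiple of the perimeter. For the area, that is, for the spherical form of the theorems of Blaschke and Groemer, we know of no published extremal result for any fixed number of points. We also mention the recent manuscript \cite{BBF} on Sylvester's problem for ball-convex bodies.

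Our tool is the spherical Steiner symmetrization of Leichtweiss \cite{Leichtweiss} and of Basit, Hoehner, L\'angi and Ledford \cite{BHLL}, which slides the arcs of a set along the distance curves of a great circle. It preserves area, and under a monotonicity condition it preserves convexity in $\Sph^2$. In \cite{BHLL} it was applied to the largest inscribed polygons and to the floating area of centrally symmetric disks. The idea of comparing polygons side by side, between pairs of distance curves, is taken from that paper.

In this paper we prove that if a convex disk in $\Sph^2$ has a center or an axis of symmetry, then for every $N\geq 3$ the expected area of the convex hull of $N$ random points in it is at least that in a cap of the same area, with equality only for caps. There is no restriction on the size of the disk. This solves the problem of the maximum in Sylvester's question for symmetric disks. We have not been able to remove the symmetry assumption, and so we do not solve the problem for all convex disks.

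Two difficulties arise which have no Euclidean counterpart. First, the area of a polygon is not a convex function of time when its vertices slide along distance curves. We show that the sides which lose area are outweighed, on average, by those which gain. Second, the sides are not monotone in latitude, and so a polygon with displaced vertices might cover part of its convex hull more than once. We show that the convexity of the disk prevents this.

The paper is organized as follows. Section~\ref{sec:sym} deals with the effect of symmetrization on random polygons. In Subsection~\ref{subsec:prelim} we fix the notation and recall what we need from \cite{BHLL}. In Subsection~\ref{subsec:polygon} we bound from below the area of the convex hull of a polygon whose vertices have been displaced. In Subsection~\ref{subsec:mono} we prove that symmetrization does not increase the expected area, and we determine the case of equality.

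Section~\ref{sec:appl} contains the applications. In Subsection~\ref{subsec:BG} we prove our main result, Theorem~\ref{thm:main}, and deduce its consequences for Sylvester's problem. In Subsection~\ref{subsec:Busemann} we prove a spherical variant of an inequality of Busemann.

\section{Steiner symmetrization and random polygons}\label{sec:sym}

\subsection{Preliminaries}\label{subsec:prelim}

Let $\Sph^2$ be the unit sphere of $\R^3$. The shortest arc between two nonantipodal points $p,q$ is the \emph{segment} $[p,q]_s$. A set is \emph{convex} if it lies in an open hemisphere and contains the segment between any two of its points. A \emph{convex disk} is a compact convex set with nonempty interior. We write $\conv_s$ for the convex hull and $dx$ for the area element. For a convex disk $K$ and $N\geq 3$, set
\[
\E_N(K)=\frac{1}{\area(K)^N}\int_{K^N}\area(\conv_s\{x_1,\ldots,x_N\})\,dx_1\cdots dx_N .
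\]

Let $S$ be an open hemisphere with center $c$, and let $L$ and $H$ be perpendicular great circles through $c$. We choose coordinates in which the points of $S$ are
\[
(\cos\theta\cos\varphi,\ \cos\theta\sin\varphi,\ \sin\theta),\qquad |\varphi|,|\theta|<\frac{\pi}{2},
\]
with $L\cap S=\{\theta=0\}$ and $H\cap S=\{\varphi=0\}$. We denote this point by $(\varphi,\theta)$, and we call $\varphi$ its \emph{longitude} and $\theta$ its \emph{latitude}. The words `left', `right' and `counterclockwise' refer to the usual orientation of the $(\varphi,\theta)$-plane. The area element is $\cos\theta\,d\varphi\,d\theta$. The curves $C_\theta$ of constant latitude are the \emph{distance curves} with axis $L$. Adding a constant to $\varphi$ is a rotation about the poles of $L$.

Let $\K_c$ be the family of convex disks $K$ with $c\in K\subset S$. The triangle spanned by $c$ and two points of $C_\theta$ contains the arc of $C_\theta$ between these points. Hence every $K\in\K_c$ meets each distance curve in a connected set (see \cite[Subsection 2.1]{BHLL}). If $K\cap C_\theta\neq\emptyset$, we write
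\[
K\cap C_\theta=\{(\varphi,\theta): l(\theta)\leq\varphi\leq r(\theta)\},\qquad m=\frac{r+l}{2},\qquad w=\frac{r-l}{2}.
\]

\begin{definition}
The \emph{Steiner symmetral} of $K\in\K_c$ with respect to $(L,H)$ is
\[
K^*=\{(\varphi,\theta): K\cap C_\theta\neq\emptyset,\ |\varphi|\leq w(\theta)\}.
\]
\end{definition}

The map
\[
\psi(\varphi,\theta)=(\varphi+m(\theta),\theta)
\]
is an area-preserving bijection from $K^*$ onto $K$. We use the following result, which is proved in \cite[Subsection 2.3]{BHLL} and, for smooth boundaries, in \cite{Leichtweiss}. Its hypothesis is called the \emph{angular monotonicity property} in \cite{BHLL}.

\begin{theorem}[\cite{BHLL,Leichtweiss}]\label{thm:convexity}
Let $K\in\K_c$. If $w$ is nonincreasing for $\theta\geq0$ and nondecreasing for $\theta\leq 0$, then $K^*$ is a convex disk.
\end{theorem}

Symmetry enters our arguments through the next notion.

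\begin{definition}
A disk $K\in\K_c$ is \emph{balanced} with respect to $L$ if the latitudes of its points form an interval $[-\theta_0,\theta_0]$ and $w$ is an even function.
\end{definition}

\begin{remark}\label{rem:balanced}
A convex disk $K$ with a center or an axis of symmetry is balanced for a suitable choice of $c$ and $L$.

Suppose first that $K$ is invariant under a half-turn. As $K$ contains no antipodal points, it misses the great circle perpendicular to the axis of the half-turn. Thus $K\in\K_c$ for one of the two fixed points $c$, and we call $K$ \emph{$c$-symmetric}. For every $L$ through $c$ the half-turn is $(\varphi,\theta)\mapsto(-\varphi,-\theta)$, so $w$ is even and $m$ is odd.

Suppose next that $K$ is symmetric about a great circle $L$, and let $c$ be the midpoint of the segment $K\cap L$. The poles of $L$ are not in $K$. The midpoint of any $p\in K$ and its mirror image lies in $K\cap L$ and has the same longitude as $p$. Hence $K\in\K_c$, and $w$ is even.
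\end{remark}

\begin{lemma}\label{lem:balanced}
If $K$ is balanced with respect to $L$, then $w$ is a nonincreasing function of $|\theta|$, and $K^*$ is a convex disk symmetric about $L$, $H$ and $c$.
\end{lemma}

\begin{proof}
Let $|\theta|<\theta'\leq\theta_0$. Since $w(-\theta')=w(\theta')$, the rotation by $2w(\theta')$ about the poles maps the segment joining $(l(-\theta'),-\theta')$ and $(l(\theta'),\theta')$ onto the segment joining $(r(-\theta'),-\theta')$ and $(r(\theta'),\theta')$. Both segments lie in $K$ and meet $C_\theta$. Hence $w(\theta)\geq w(\theta')$, and Theorem~\ref{thm:convexity} applies. The symmetries of $K^*$ follow from the definitions.
\end{proof}

\subsection{The area of a polygon with displaced vertices}\label{subsec:polygon}

For $p=(\varphi_1,\theta_1)$ and $q=(\varphi_2,\theta_2)$ in $S$, let
\[
F(p,q)=\int_{[p,q]_s}\sin\theta\,d\varphi ,
\]
where the segment is traversed from $p$ to $q$. Put $\delta=\varphi_2-\varphi_1$. Then $\delta-F(p,q)$ is the signed area of the triangle spanned by $p$, $q$ and the pole $(0,0,1)$. The classical formula for the area of a triangle in terms of two sides and the included angle gives
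\[
\tan\frac{\delta-F(p,q)}{2}=\frac{\tau\sin\delta}{1+\tau\cos\delta},\qquad
\tau=\tan\Bigl(\frac{\pi}{4}-\frac{\theta_1}{2}\Bigr)\tan\Bigl(\frac{\pi}{4}-\frac{\theta_2}{2}\Bigr).
\]
Equivalently,
\begin{equation}\label{eq:F}
F(p,q)=F_k(\delta):=2\arctan\Bigl(k\tan\frac{\delta}{2}\Bigr),\qquad
k=\frac{1-\tau}{1+\tau}=\frac{\sin\frac{\theta_1+\theta_2}{2}}{\cos\frac{\theta_1-\theta_2}{2}} .
\end{equation}
Note that $|k|<1$, and that $k$ has the sign of $\theta_1+\theta_2$.

Let $Q$ be a closed polygonal curve in $S$ with vertices $q_1,\ldots,q_n,q_{n+1}=q_1$. Denote by $\nu(Q,x)$ its winding number about $x$ in the $(\varphi,\theta)$-plane. By Green's theorem,
\begin{equation}\label{eq:Green}
-\sum_{i=1}^n F(q_i,q_{i+1})=\int_S\nu(Q,x)\,dx .
\end{equation}
If $Q$ is the counterclockwise boundary of a convex polygon, this is the area of the polygon. The main result of this subsection is that an inequality survives when the vertices are displaced by $\psi$.

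\begin{theorem}\label{thm:polygon}
Let $K$ be balanced with respect to $L$. Let $P\subset K^*$ be a convex polygon with vertices $p_1,\ldots,p_n$ in counterclockwise order, and set $q_i=\psi(p_i)$ and $q_{n+1}=q_1$. Then
\[
\area(\conv_s\{q_1,\ldots,q_n\})\geq-\sum_{i=1}^nF(q_i,q_{i+1}).
\]
\end{theorem}

We need two lemmas. For the first one, let $Z=\{(\varphi,\theta)\in S:|\theta|\leq\theta_0\}$, which contains both $K$ and $K^*$, and define
\[
g(\theta)=\arcsin\frac{\tan\theta}{\tan\theta_0},\qquad|\theta|\leq\theta_0 .
\]
We also regard $g$ as a function on $Z$.

\begin{lemma}\label{lem:Lip}
Let $K$ be balanced with respect to $L$.
\begin{enumerate}
\item[(i)] Each of the functions $\varphi$, $\varphi+g$ and $\varphi-g$ is monotone along every segment contained in $Z$.
\item[(ii)] For all $\theta,\theta'\in[-\theta_0,\theta_0]$ we have $|m(\theta')-m(\theta)|\leq|g(\theta')-g(\theta)|$.
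\end{enumerate}
\end{lemma}

\begin{proof}
The level set $\{\varphi\pm g=a\}$ is the part in $S$ of the half great circle
\[
\tan\theta=\pm\tan\theta_0\,\sin(a-\varphi),\qquad|a-\varphi|\leq\frac{\pi}{2},
\]
and the level sets of $\varphi$ are the parts in $Z$ of meridians. A segment meets a half great circle in a connected set. A continuous function on an interval is monotone if its level sets are connected. This proves (i).

Let $z=(\varphi_z,\theta_0)$ be a point of $K$ of maximal latitude, and let $p=(\varphi,\theta)\in K$. The latitude does not increase as we leave $z$ along $[z,p]_s$, so the third coordinate of $p-\langle p,z\rangle z$ is nonpositive. This is the inequality $\tan\theta\leq\tan\theta_0\cos(\varphi-\varphi_z)$. It implies $\varphi-\varphi_z\leq\frac{\pi}{2}-g(\theta)$, that is,
\[
\varphi+g(\theta)\leq\varphi_z+g(\theta_0).
\]
By (i), the function $\varphi+g$ is therefore nondecreasing along the segment from $p$ to $z$.

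Now let $\theta<\theta'$ and take $p=(r(\theta),\theta)$. The segment $[p,z]_s\subset K$ contains a point $(\varphi',\theta')$, and so
\[
r(\theta)+g(\theta)\leq\varphi'+g(\theta')\leq r(\theta')+g(\theta').
\]
Thus $r+g$ is nondecreasing. Applying this to the mirror image of $K$ in $L$, we find that $r-g$ is nonincreasing. Hence (ii) holds with $r$ in place of $m$. By reflection in $H$ it also holds for $l$, and therefore for $m$.
\end{proof}

The second lemma is an elementary form of the principle behind Kaplan's close-to-convex curves \cite{Kaplan}. We write $e(\alpha)=(\cos\alpha,\sin\alpha)$.

\begin{lemma}\label{lem:winding}
Let the closed curve $\gamma$ in $\R^2$ consist of the consecutive arcs $\gamma_1,\ldots,\gamma_n$. Assume that there are numbers $\alpha_1\leq\cdots\leq\alpha_n\leq\alpha_1+2\pi$ such that $\langle\,\cdot\,,e(\alpha_i)\rangle$ is nondecreasing along $\gamma_i$ for every $i$. Then the winding number of $\gamma$ about any point not on $\gamma$ is at most $1$.
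\end{lemma}

\begin{proof}
We may assume that the point is the origin. Let $\nu$ be the winding number and let $\beta$ be a continuous polar angle along $\gamma$. Denote the values of $\beta$ at the start and at the end of $\gamma_i$ by $\beta_i$ and $\beta_{i+1}$, so that $\beta_{n+1}=\beta_1+2\pi\nu$. Set $\alpha_{n+1}=\alpha_1+2\pi$ and
\[
J(t)=\Bigl\lceil\frac{t-\pi/2}{2\pi}\Bigr\rceil .
\]
Along $\gamma_i$, the function $\cos(\beta-\alpha_i)$ cannot pass from a zero value to a negative one. Hence $\beta-\alpha_i$ cannot pass upward through any of the numbers $\frac{\pi}{2}+2\pi j$, $j\in\mathbb{Z}$. It follows that
\[
J(\beta_{i+1}-\alpha_{i+1})\leq J(\beta_{i+1}-\alpha_i)\leq J(\beta_i-\alpha_i),\qquad i=1,\ldots,n.
\]
Since $J(\beta_{n+1}-\alpha_{n+1})=J(\beta_1-\alpha_1)+\nu-1$, we obtain $\nu\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polygon}]
By Lemma~\ref{lem:Lip}, $\psi$ is continuous, so both sides of the inequality depend continuously on the vertices. We may thus assume that $P$ lies in the interior of $K^*$, and that each of $\varphi$, $\varphi+g$, $\varphi-g$ takes distinct values at the vertices of $P$.

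We use $(\varphi,g)$ as coordinates on $Z$. They form an orientation-preserving smooth chart on the interior of $Z$. The level curves of our three functions are arcs of great circles, and a side of $P$ tangent to such a curve would be contained in it. Hence along each side of $P$ the tangent vector $(d\varphi,dg)$ stays in one of the six open sectors bounded by the lines $d\varphi=0$ and $d\varphi=\pm dg$. The increment $(\Delta\varphi,\Delta g)$ over the side lies in the same sector.

At each vertex of $P$, the tangent vector turns counterclockwise by an angle in $(0,\pi)$. By the theorem of turning tangents, its total rotation along $\bd(P)$ is $2\pi$. Consequently, the sides of $P$ run through the six sectors once, in counterclockwise order, possibly skipping some of them.

Let $Q$ be the closed polygonal curve with vertices $q_1,\ldots,q_n$. It lies in $K\subset Z$. If $(\Delta\varphi,\Delta g)$ is the increment over $[p_i,p_{i+1}]_s$, then the increment over $[q_i,q_{i+1}]_s$ is $(\Delta\varphi+\Delta m,\Delta g)$, where $|\Delta m|\leq|\Delta g|$ by Lemma~\ref{lem:Lip}(ii). Therefore the function in the second column of the following table has a nonnegative increment over $[q_i,q_{i+1}]_s$.
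\[
\begin{array}{c|c|c}
\text{sector of }[p_i,p_{i+1}]_s&\text{function}&\alpha\\ \hline
\Delta\varphi>|\Delta g|&\varphi&0\\
0<\Delta\varphi<\Delta g&\varphi+g&\pi/4\\
-\Delta g<\Delta\varphi<0&-\varphi+g&3\pi/4\\
\Delta\varphi<-|\Delta g|&-\varphi&\pi\\
\Delta g<\Delta\varphi<0&-\varphi-g&5\pi/4\\
0<\Delta\varphi<-\Delta g&\varphi-g&7\pi/4
\end{array}
\]
By Lemma~\ref{lem:Lip}(i), this function is nondecreasing along the whole segment $[q_i,q_{i+1}]_s$. It is a positive multiple of $\langle(\varphi,g),e(\alpha)\rangle$, with $\alpha$ as in the third column. The rows list the sectors in counterclockwise order. Thus, after a cyclic relabeling of the vertices, Lemma~\ref{lem:winding} applies to the image of $Q$ in the $(\varphi,g)$-plane.

As $g$ is strictly increasing, winding numbers are the same in the coordinates $(\varphi,g)$ and $(\varphi,\theta)$. Hence $\nu(Q,x)\leq1$ for every $x\in Z\setminus Q$. Moreover, $\nu(Q,x)=0$ outside $\conv_s\{q_1,\ldots,q_n\}$, because $Q$ is contractible in this set. The theorem now follows from \eqref{eq:Green}.
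\end{proof}

\subsection{Monotonicity of the expected area under Steiner symmetrization}\label{subsec:mono}

We can now show that symmetrization does not increase the expected area.

\begin{theorem}\label{thm:mono}
Let $K$ be balanced with respect to $L$, and let $N\geq3$. Then
\[
\E_N(K^*)\leq\E_N(K).
\]
Equality holds if and only if $m$ is constant, that is, if $K$ is obtained from $K^*$ by a rotation about the poles of $L$.
\end{theorem}

The proof compares two signs. The first one describes the effect of a displacement on a single side. For $|\delta|+|\mu|<\pi$, set
\[
B_k(\delta,\mu)=F_k(\delta+\mu)+F_k(\delta-\mu)-2F_k(\delta).
\]

\begin{lemma}\label{lem:B}
The function $B_k$ is odd in $\delta$ and even in $\mu$. If $\mu\neq0$, then $B_k(\delta,\mu)$ has the sign of $k\delta$.
\end{lemma}

\begin{proof}
The first statement holds because $F_k$ is odd. Since also $F_{-k}=-F_k$, we may assume that $k,\delta,\mu>0$. The derivative
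\[
F_k'(t)=\frac{2k}{(1+k^2)+(1-k^2)\cos t}
\]
is a strictly increasing function of $|t|$ for $|t|<\pi$. Thus
\[
B_k(\delta,\mu)=\int_0^\mu\bigl(F_k'(\delta+t)-F_k'(\delta-t)\bigr)\,dt>0.\qedhere
\]
\end{proof}

\begin{remark}
Lemma~\ref{lem:B} shows why the Euclidean proof does not carry over. Let $0\leq\theta_1<\theta_2$, and consider a nondegenerate triangle with vertices $(0,\theta_1)$ and $(\mu\pm\delta,\theta_2)$, where $\delta>0$ and $|\mu|$ is small. By \eqref{eq:Green}, its area is a constant minus $B_k(\delta,\mu)$. The symmetric position $\mu=0$ is therefore a strict local \emph{maximum} of the area.
\end{remark}

The second sign describes how often a side occurs in a random polygon. Let $A=\area(K^*)$. For distinct $p,q\in K^*$, let $A_+(p,q)$ and $A_-(p,q)$ be the areas of the parts of $K^*$ to the left and to the right, respectively, of the great circle oriented from $p$ to $q$. Let $f:[0,A]\to\R$ be a nondecreasing function satisfying
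\begin{equation}\label{eq:f}
f(a)>f(A-a)\quad\text{for all }a>\frac{A}{2},
\end{equation}
and put $G=f(A_-)-f(A_+)$. For $-\theta_0<\theta_1<\theta_2<\theta_0$ and $|\delta|<w(\theta_1)+w(\theta_2)$, define
\[
U(\theta_1,\theta_2,\delta)=\int G(p_s,q_s)\,ds,\qquad p_s=\Bigl(s-\frac{\delta}{2},\theta_1\Bigr),\quad q_s=\Bigl(s+\frac{\delta}{2},\theta_2\Bigr),
\]
where we integrate over those $s$ for which $p_s,q_s\in K^*$.

\begin{lemma}\label{lem:U}
If $K$ is balanced with respect to $L$ and $(\theta_1+\theta_2)\delta\neq0$, then $U(\theta_1,\theta_2,\delta)$ has the sign of $(\theta_1+\theta_2)\delta$.
\end{lemma}

\begin{proof}
The reflection in $H$ preserves $K^*$ and interchanges left and right. Hence $U(\theta_1,\theta_2,-\delta)=-U(\theta_1,\theta_2,\delta)$. The half-turn about $c$, followed by the exchange of the two points, gives $U(-\theta_2,-\theta_1,\delta)=-U(\theta_1,\theta_2,\delta)$. So it suffices to prove that $U>0$ if $\delta>0$ and $|\theta_1|<\theta_2$.

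In this case there are numbers $b>0$ and $0<\eta<\frac{\pi}{2}$ with
\[
b\sin\eta=\frac{\tan\theta_2+\tan\theta_1}{2\cos(\delta/2)},\qquad
b\cos\eta=\frac{\tan\theta_2-\tan\theta_1}{2\sin(\delta/2)} .
\]
The great circle through $p_s$ and $q_s$ has the equation $\tan\theta=b\sin(\varphi+t)$, where $t=\eta-s$. To its right lies the hemisphere
\[
W_t=\{\tan\theta<b\sin(\varphi+t)\}.
\]
For $t\in\R$, let $a(t)=\area(K^*\cap W_t)$ and $\Gamma(t)=f(a(t))-f(A-a(t))$. Then $G(p_s,q_s)=\Gamma(\eta-s)$.

The half-turn about $c$ maps $W_t$ onto the complement of the closure of $W_{-t}$. Hence $a(-t)=A-a(t)$, and $\Gamma$ is odd. If $0<t<\pi$, then $c\in W_t$. A point of $K^*$ and its image under the half-turn have the midpoint $c$, so they cannot both lie outside $W_t$. Thus the half-turn maps $K^*\setminus W_t$ into $K^*\cap W_t$, and the image misses a neighborhood of $c$. As $c$ is an interior point of $K^*$, we obtain $a(t)>\frac{A}{2}$. By \eqref{eq:f},
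\[
\Gamma(t)>0\quad\text{for }0<t<\pi .
\]

Let $w_i=w(\theta_i)$. By Lemma~\ref{lem:balanced} we have $0<w_2\leq w_1<\frac{\pi}{2}$. Consequently $s$ ranges over the nondegenerate interval $[s_1,s_2]$, where
\[
s_1=\max\Bigl\{\frac{\delta}{2}-w_1,\,-\frac{\delta}{2}-w_2\Bigr\}>-\frac{\pi}{2},\qquad s_2=w_2-\frac{\delta}{2}.
\]
Observe that $s_1+s_2=\max\{w_2-w_1,-\delta\}\leq0$. Therefore the numbers $t_1=\eta-s_2$ and $t_2=\eta-s_1$ satisfy $t_1<t_2<\pi$ and $t_1+t_2>0$. Since $\Gamma$ is odd,
\[
U(\theta_1,\theta_2,\delta)=\int_{t_1}^{t_2}\Gamma(t)\,dt=\int_{|t_1|}^{t_2}\Gamma(t)\,dt>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Let $K'$ be the mirror image of $K$ in $H$. It is balanced, its symmetral is $K^*$, and the map associated with it is $\psi'(\varphi,\theta)=(\varphi-m(\theta),\theta)$. For $p=(\varphi_1,\theta_1)$ and $q=(\varphi_2,\theta_2)$ in $K^*$, define
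\[
B(p,q)=F(\psi(p),\psi(q))+F(\psi'(p),\psi'(q))-2F(p,q).
\]
This function is bounded and antisymmetric. By \eqref{eq:F},
\begin{equation}\label{eq:Bpq}
B(p,q)=B_k(\delta,\mu),\qquad\delta=\varphi_2-\varphi_1,\quad\mu=m(\theta_2)-m(\theta_1).
\end{equation}
Here $|\delta|+|\mu|<\pi$, because $K$ and $K'$ lie in $S$.

Let $X=\{x_1,\ldots,x_N\}\subset K^*$ be a set with no three points on a great circle. We apply Theorem~\ref{thm:polygon} to the polygon $P=\conv_sX$, once for $K$ and once for $K'$, and we apply \eqref{eq:Green} to $\bd(P)$. This gives
\begin{equation}\label{eq:pointwise}
\area(\conv_s\psi(X))+\area(\conv_s\psi'(X))-2\area(P)\geq-\sum B(x_i,x_j),
\end{equation}
where the sum is over the ordered pairs $(x_i,x_j)$ that are counterclockwise sides of $P$. A pair is such a side exactly when the other $N-2$ points lie to its left.

We integrate \eqref{eq:pointwise} over $(K^*)^N$. The maps $\psi$ and $\psi'$ preserve area, and $\E_N(K')=\E_N(K)$. With $f(a)=a^{N-2}$, we obtain
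\begin{equation}\label{eq:integrated}
\frac{2A^N}{N(N-1)}\bigl(\E_N(K)-\E_N(K^*)\bigr)\geq-\int_{K^*}\int_{K^*}f(A_+(p,q))\,B(p,q)\,dp\,dq .
\end{equation}
Since $N\geq3$, the function $f$ satisfies \eqref{eq:f}. Exchanging $p$ and $q$ interchanges $A_+$ and $A_-$ and changes the sign of $B$. Thus the right-hand side of \eqref{eq:integrated} is the integral of $G\cdot B$ over the pairs with $\theta_1<\theta_2$. By \eqref{eq:Bpq}, $B$ does not depend on $s=(\varphi_1+\varphi_2)/2$. Integrating in $s$ first, we find that this integral equals
\begin{equation}\label{eq:final}
\iint_{\theta_1<\theta_2}\ \int_{|\delta|<w(\theta_1)+w(\theta_2)}U(\theta_1,\theta_2,\delta)\,B_k(\delta,\mu)\,d\delta\ \cos\theta_1\cos\theta_2\,d\theta_1\,d\theta_2 .
\end{equation}

By Lemmas~\ref{lem:B} and~\ref{lem:U}, the integrand is positive whenever $(\theta_1+\theta_2)\delta\neq0$ and $\mu\neq0$, and it is zero otherwise. This proves the inequality. In the case of equality, $m(\theta_1)=m(\theta_2)$ for almost every pair $(\theta_1,\theta_2)$. As $m$ is continuous, it is constant. Conversely, if $m$ is constant, then $K$ and $K^*$ are congruent.
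\end{proof}

\section{Applications to Sylvester's problem}\label{sec:appl}

For a convex disk $K$, let $D(K)$ denote a spherical cap of the same area. Its radius is less than $\frac{\pi}{2}$.

\subsection{A spherical variant of the theorems of Blaschke and Groemer}\label{subsec:BG}

In $\R^2$, Blaschke \cite{Blaschke} for $N=3$ and Groemer \cite{Groemer} for all $N$ proved that a convex disk of given area minimizes the expected area of a random polygon if and only if it is an ellipse. On the sphere there is no affine invariance, and the extremal disk is unique up to congruence.

\begin{theorem}\label{thm:main}
Let $K\subset\Sph^2$ be a convex disk with a center or an axis of symmetry or, more generally, a convex disk that is balanced for some choice of $c$ and $L$. Then for every $N\geq3$,
\[
\E_N(K)\geq\E_N(D(K)),
\]
with equality if and only if $K$ is a spherical cap.
\end{theorem}

\begin{proof}
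Assume first that $K$ is $c$-symmetric. Choose a closed cap $D_0\subset S$ with center $c$ that contains $K$. Let $\mathcal F$ be the family of $c$-symmetric convex disks of area $\area(K)$ contained in $D_0$. By Blaschke's selection theorem, applied after central projection, $\mathcal F$ is compact in the Hausdorff metric. If a sequence converges in $\mathcal F$, then the indicator functions converge in $L^1$, so $\E_N$ is continuous on $\mathcal F$. Let $M\in\mathcal F$ be any minimizer of $\E_N$.

Let $H$ be an arbitrary great circle through $c$, and let $L$ be perpendicular to it at $c$. By Remark~\ref{rem:balanced}, $M$ is balanced with respect to $L$. By Lemma~\ref{lem:balanced}, $M^*$ is a $c$-symmetric convex disk. It is contained in $D_0$, since $D_0$ meets the distance curves in arcs centered on $H$. Hence $M^*\in\mathcal F$, and we have equality in Theorem~\ref{thm:mono}. The function $m$ belonging to $M$ is thus constant. It is also odd, so it vanishes, and $M$ is symmetric about $H$.

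As $H$ was arbitrary, $M$ is invariant under all rotations about $c$, and so it is a cap. We have shown that the cap is the only minimizer in $\mathcal F$. This proves the theorem for $c$-symmetric disks.

Now let $K$ be balanced with respect to $L$; by Remark~\ref{rem:balanced}, this includes the disks with an axis of symmetry. Then $K^*$ is a $c$-symmetric convex disk of the same area. By Theorem~\ref{thm:mono} and the first part of the proof,
\[
\E_N(K)\geq\E_N(K^*)\geq\E_N(D(K)).
\]
If equality holds throughout, then $K$ is congruent to $K^*$, and $K^*$ is a cap.
\end{proof}

Let $v_N(K)$ be the expected number of vertices of the convex hull of $N$ independent uniform random points of $K$. Let $p(K)$ be the probability that four such points are in convex position.

\begin{corollary}\label{cor:Sylvester}
Let $K\subset\Sph^2$ be a convex disk with a center or an axis of symmetry, and let $N\geq4$. Then
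\[
p(K)\leq p(D(K))\qquad\text{and}\qquad v_N(K)\leq v_N(D(K)).
\]
In each inequality, equality holds if and only if $K$ is a spherical cap.
\end{corollary}

\begin{proof}
We use the argument of Efron \cite{Efron}. A point fails to be a vertex exactly when it lies in the convex hull of the others. Hence
\[
v_N(K)=N\Bigl(1-\frac{\E_{N-1}(K)}{\area(K)}\Bigr),\qquad p(K)=v_4(K)-3,
\]
and the assertion follows from Theorem~\ref{thm:main}.
\end{proof}

The proof of Lemma~\ref{lem:U} uses the symmetry of $K^*$ about $L$ in an essential way, and our method does not answer the following question.

\begin{problem}
Does Theorem~\ref{thm:main} hold for every convex disk in $\Sph^2$? Does its analogue hold in $\Sph^n$ for $n\geq3$?
\end{problem}

\subsection{A variant of an inequality of Busemann for $c$-symmetric convex disks}\label{subsec:Busemann}

Busemann \cite{Busemann} considered random simplices with one vertex fixed at the origin, and proved that their expected volume is minimal for ellipsoids centered there. For a $c$-symmetric convex disk $K\subset S$ and $N\geq2$, let $\E^c_N(K)$ be the expected area of the convex hull of $c$ and $N$ independent uniform random points of $K$. The case $N=2$ of the next theorem is the spherical counterpart of Busemann's inequality in the plane.

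\begin{theorem}\label{thm:Busemann}
Let $K$ be a $c$-symmetric convex disk, and let $D_c(K)$ be the cap of the same area centered at $c$. Then for every $N\geq2$,
\[
\E^c_N(K)\geq\E^c_N(D_c(K)),
\]
with equality if and only if $K=D_c(K)$.
\end{theorem}

\begin{proof}
Let $L$ be any great circle through $c$. Since $m$ is odd, both $\psi$ and $\psi'$ fix $c$. Thus \eqref{eq:pointwise} holds for $X=\{c,x_1,\ldots,x_N\}$, and we integrate it over $(K^*)^N$.

Every great circle through $c$ bisects the area $A$ of $K^*$. For a fixed $x_i$, each of the pairs $(c,x_i)$ and $(x_i,c)$ is therefore a counterclockwise side for a set of the remaining points of measure $(A/2)^{N-1}$. Their contributions cancel, because $B$ is antisymmetric.

A pair $(x_i,x_j)$ is a counterclockwise side exactly when $c$ and the other $N-2$ points lie to its left. As in the proof of Lemma~\ref{lem:U}, the point $c$ lies to its left if and only if $A_+(x_i,x_j)>\frac{A}{2}$. We obtain \eqref{eq:integrated} with $\E^c_N$ in place of $\E_N$ and with
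\[
f(a)=\begin{cases}a^{N-2}&\text{if }a>A/2,\\ 0&\text{if }a\leq A/2.\end{cases}
\]
This function is nondecreasing and satisfies \eqref{eq:f} for every $N\geq2$. Hence \eqref{eq:final} and Lemmas~\ref{lem:B} and~\ref{lem:U} show that $\E^c_N(K^*)\leq\E^c_N(K)$, with equality only if $m$ is constant. The compactness argument in the first part of the proof of Theorem~\ref{thm:main} now applies without change.
\end{proof}

\end{document}
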